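\documentclass[aps,prl,twocolumn]{revtex4}

\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\stmt}[2]{\smallskip\noindent{\bf #1.} {\em #2}\smallskip}
\newcommand{\eop}{\hfill$\square$\smallskip}

\begin{document}

\title{Complete characterization of chaotic convection patterns by a single Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Betti numbers of median-thresholded images serve as coarse descriptors of spiral defect chaos in Rayleigh-B\'enard convection. We prove that their time series is a complete description of the images. On an attractor of box dimension $d$, and for almost every static background, any $N>4d$ jump times of one Betti number, occurring at distinct images, determine the entire gray-scale movie. Apart from one explicit degeneracy $N>2d$ suffices, and this count is optimal. For ergodic states whose images do not repeat, one fluctuating Betti number therefore detects every difference in image statistics, including every up-down asymmetry. Its entropy per unit time converges to the Kolmogorov-Sinai entropy of the movie.
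\end{abstract}

\maketitle

Homology reduces a complex pattern to a few integers, and it is natural to ask how much of the dynamics survives the reduction. Krishan, Gameiro, Mischaikow and Schatz \cite{KGMS} computed Betti numbers of shadowgraph images of spiral defect chaos (SDC) \cite{Morris}. Their time averages separated two attractors and exposed an asymmetry between hot and cold flow. The fluctuations, however, appeared stochastic, although SDC is chaotic \cite{Egolf} and Betti numbers had yielded a Lyapunov exponent in simulations of another system \cite{Gameiro}. Later work tied the asymmetry to non-Boussinesq effects \cite{Krishan07,KurtulduJFM}, found an extensive homological dimension \cite{KurtulduPRL}, and used persistent homology to follow all thresholds at once \cite{Kramar}. These studies show that particular states differ in their homology. They do not show that different states must do so.

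Existing reconstruction theorems do not settle the question. Delay embedding \cite{Takens,SYC,Robinson} uses a generic real-valued function of the state. Reconstruction from event times \cite{Sauer,Hegger,Huke} concerns events generated by a smooth signal or a smooth sampling rule. Results on analytic systems \cite{Sontag,Kukavica} use real measurements at generically chosen points or inputs. The persistent homology transform \cite{Turner} determines a shape from whole families of directions and thresholds. Here the observable is one prescribed integer at one threshold, and the threshold itself depends on the whole image.

We show that an arbitrarily weak, time-independent background image supplies all the genericity that is needed. Under the hypotheses stated below: (a) finitely many jump times of one Betti number determine every past and future image; (b) attractors with different image statistics have different Betti statistics; (c) the entropy rate of the sampled series converges to the Kolmogorov-Sinai entropy of the images; (d) the series is deterministic, yet its autocorrelation always has a cusp; and (e) every up-down asymmetry of the images is detected. The results are theoretical and concern images with ideal spatial resolution.

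Let the field of view $D$ be the closed unit disk, and let $\Omega\subset\mathbb{C}^2$ be the open set of points within some fixed distance of $D$. Let $\B$ be the real separable Banach space of functions that are holomorphic on $\Omega$, continuous on its closure, and real at real points. We write $\|\cdot\|$ for the supremum over $\Omega$ and $\|\cdot\|_M$ for the supremum over a subset $M$. Low-pass filtering, which is part of the procedure of Ref.~\cite{KGMS}, produces images in $\B$, because band-limited functions are entire. A {\em frame} is an element of $\B$ with zero mean over $D$.

The states form a compact metric space $\A$ of upper box dimension $d<\infty$. Each $u\in\A$ produces a {\em movie} of frames $g_u(t)$, $t>0$. Our standing hypothesis is:

\smallskip\noindent
(H) {\em $g_u(t)$ is real analytic in $t$, and each $\partial_t^jg_u(t)$, $j\ge0$, is locally Lipschitz in $(u,t)$.}
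\smallskip

These requirements hold for every compact invariant set of strong solutions of the Boussinesq equations, in a horizontally periodic layer or in a cell with smooth walls. Indeed, the equations are semilinear parabolic with a quadratic nonlinearity. The solution $\Phi_tu$ is therefore analytic in $u$, in $t>0$ and in the Rayleigh number \cite{Henry}. Its derivative in $u$ is compact, so compact invariant sets have finite box dimension \cite{Mane}. Finally $g_u(t)=I(\Phi_tu)$, where $I$, the filtered vertical average of the temperature deviation with its mean removed, is a bounded linear map into $\B$. The Rayleigh number can be counted as a coordinate of $u$, so that $\A$ contains attractors at different parameter values. The proofs apply equally to any non-Boussinesq model that satisfies (H).

The image to be thresholded is $f=g_u(t)-h$. The {\em background} $h$ is drawn once from a centered Gaussian measure of full support on $\B$, of any amplitude, and ``almost every $h$'' refers to this measure. It can represent a residual optical nonuniformity, or it can be applied digitally. Low-pass filtered white noise is an example. Its support contains the plane waves in the pass band and their wave-vector derivatives at zero, hence all polynomials, which are dense because $\Omega$ is convex.

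The median $m(f)$ over $D$ is unique, and $|m(f)-m(\tilde f)|\le\|f-\tilde f\|$. Put $F=f-m(f)$. The hot and cold regions are $X^{hot}=\{F>0\}$ and $X^{cold}=\{F<0\}$ in $D$. Each has half the area of $D$ unless $F\equiv0$. Their numbers of components and holes are the Betti numbers $\beta_0^{hot},\beta_1^{hot},\beta_0^{cold},\beta_1^{cold}$. These are finite since the regions are semianalytic, and are Borel functions of $f$, as one sees by exhausting the regions with dyadic squares.

Let $b$ be any integer-valued function of the four Betti numbers, for example $\beta_0^{hot}$ or merely its parity. Write $b_u(t)$ for its value on $g_u(t)-h$. We say that $b_u$ {\em jumps} at $t$ if it is constant on no neighborhood of $t$.

{\em State Distinction.---}
Our main result uses only the times of the jumps. Their sizes, signs and locations are not needed.

\stmt{Theorem 1}{For almost every $h$ the following holds for all $u,v\in\A$ and all $b$. Suppose that $b_u$ and $b_v$ both jump at $t_1,\dots,t_N$, and that the frames $g_u(t_1),\dots,g_u(t_N)$ are distinct. If $N>4d$, then
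$$g_u(t)=g_v(t)\quad\text{for all }t>0 .$$
The same holds for $N>2d$, unless on some set of two or more of these times the frames of $v$ are a cyclic permutation of those of $u$.}

The statement simplifies if a frame determines the state of the flow and the orbit of $u$ is not eventually periodic. The frames of $u$ are then distinct. A cyclic permutation would give $\Phi_tv=\Phi_{t+s}u$ at large $t$ for shifts $s$ of both signs, which forces periodicity. So in this case any $N>2d$ common jumps imply $u=v$.

A {\em singular point} of $F$ is a point where $F=0$ and $\nabla F=0$. Call $f$ {\em critical} if $F=f-m(f)$ has a singular point in $D$, or vanishes together with its tangential derivative at a point of $\partial D$. If $f$ is not critical, small perturbations move the hot and cold regions by an isotopy. Jumps therefore occur only at critical images.

The key fact is that each critical frame costs one full dimension, however degenerate its contour may be. Below, $\dim$ is Hausdorff dimension, and all metric spaces are separable.

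\stmt{Proposition}{Let $K\subset\B^k$ be a set of $k$-tuples of pairwise distinct frames, with $\dim K<k$. For almost every $h$ there is no $(g_1,\dots,g_k)\in K$ for which all the $g_i-h$ are critical.}

We prove this in the next two sections. To deduce Theorem 1 we use finite order of vanishing, in the spirit of Refs.~\cite{Sontag,Kukavica}.

\stmt{Lemma 1}{Let $\psi(p,t)$, with values in $\R$ or $\B$, be defined for $p$ in a metric space $K$ and $t$ in an open interval. Suppose that it is analytic in $t$ and that all $\partial_t^j\psi$ are locally Lipschitz. Then the set of $(p,t)$ with $\psi(p,t)=0$ and $\psi(p,\cdot)\not\equiv0$ has dimension at most $\dim K$.}

{\em Proof.} Evaluation at the rational points of $D$ reduces the claim to real $\psi$. At each point of the set, some $\chi=\partial_t^j\psi$ has $\chi=0$ and $\partial_t\chi\ne0$. Near that point $\{\chi=0\}$ is a Lipschitz graph over a subset of $K$, by the mean value theorem. Countably many such graphs cover the set. \eop

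{\em Proof of Theorem 1.} Consider a counterexample $(u,v,t_1,\dots,t_N)$. Then $g_u\not\equiv g_v$, and neither movie is constant, since both have jumps. Form a directed graph whose $k$ vertices are the distinct frames among the $g_u(t_i)$ and $g_v(t_i)$. Edge $i$ runs from $g_u(t_i)$ to $g_v(t_i)$. There are countably many abstract graphs of this kind, so we fix one. Let $\kappa$ be the number of its components that contain no loop, that is, no edge from a vertex to itself.

Let $T$ be the set of all $(u,v,t_1,\dots,t_N)$ that have this graph and two different, nonconstant movies. This set does not depend on $h$. We bound its dimension by adjoining the times one by one to $(u,v)$, which ranges over a set of dimension at most $2d$.

In a component with a loop, start with the loop. Its time is a zero of $g_u-g_v$, so by Lemma 1 it adds no dimension. In any other component start with any edge, which adds at most one. Each further edge can be chosen to share a vertex with an earlier edge. Its time is then a zero of the difference between a nonconstant movie and a frame already specified, so it adds no dimension. Thus $\dim T\le2d+\kappa$.

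The $k$ vertices depend on the point of $T$ in a locally Lipschitz way, and in a counterexample all of them give critical images. The Proposition excludes this for almost every $h$, provided that $k-\kappa>2d$.

Distinct edges start at distinct vertices, so a component with $e$ edges has $e$ or $e+1$ vertices. If it is a tree or contains a loop, it contributes $e$ to $k-\kappa$. Otherwise it contains a directed cycle of length at least two, which is a cyclic permutation of frames, and it contributes $e-1\ge e/2$. Hence $k-\kappa\ge N/2$ always, and $k-\kappa=N$ when there is no such cycle. \eop

The count $N>2d$ cannot be lowered under (H). Take $G(t)=\sin tx$ and $\tilde G(t)=\sin ty$. For positive $t\notin\pi\mathbb{Z}$ both are noncritical, with $\beta_0^{hot}=\lceil t/\pi\rceil$. For every small $h$ they therefore have jumps at times $s_j$ and $\tilde s_j$ near $j\pi$, $j=1,\dots,2d$. Let $L_j$ be the Lagrange polynomials for the nodes $j\pi$, and put
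$$\theta(t)=t+\sum_{j\le d}p_jL_j(t),\qquad
\tilde\theta(t)=t+\sum_{j>d}p_jL_j(t).$$
The movies $G\circ\theta$ and $\tilde G\circ\tilde\theta$ are indexed by two small $d$-dimensional cubes. The $4d$ equations $\theta(t_j)=s_j$, $\tilde\theta(t_j)=\tilde s_j$ in the unknowns $t_j,p_j$ have an invertible Jacobian at $t_j=j\pi$, $p=0$. So for all $h$ in a ball, two different movies share $2d$ jumps, and all $4d$ frames are distinct. The background is also indispensable: for $h=0$, $G$ and $\tilde G$ have the same Betti numbers at all times.

{\em Exceptional Backgrounds.---}
We adapt the covering argument of Ref.~\cite{SYC}. Translation by a vector of the Cameron-Martin space of a Gaussian measure preserves null sets, and this space is dense when the support is full \cite{Bogachev}. Fix a countable subset $H_0$ of it that is dense in $\B$.

Say that a set $E\subset K\times\B$ {\em pins $k$ directions} if for each $(p,h)\in E$ there are $\phi_1,\dots,\phi_k\in H_0$ and $C$ such that
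\begin{equation}
|a|\le C\big(\dist(p,\tilde p)+\|r\|\big)
\label{pin}
\end{equation}
whenever $(\tilde p,\,h+\sum_ja_j\phi_j+r)\in E$ and $|a|$, $\dist(p,\tilde p)$, $\|r\|$ are small enough. Here $|a|=\max_j|a_j|$.

\stmt{Lemma 2}{If $E$ pins $k$ directions and $\dim K<k$, then for almost every $h$ there is no $p$ with $(p,h)\in E$.}

{\em Proof.} The choice $\tilde p=p$, $r=-\sum a_j\phi_j$ shows that the $\phi_j$ are linearly independent. Split $E$ into countably many parts on which the $\phi_j$, the constant and the smallness threshold are fixed. On one part let $V$ be the span of the $\phi_j$, choose a closed complement $V'$, and write $h=(a,r)\in\R^k\times V'$. Subdivide into countably many pieces of small diameter. On each piece, Eq.~(\ref{pin}) makes $a$ a Lipschitz function of $(p,r)$. Extend it coordinatewise to a function $\Lambda$ on $K\times V'$ with Lipschitz constant $L$.

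Cover $K$ by balls with centers $p_n$ and radii $\rho_n$, where $\sum\rho_n^k<\eta$. The backgrounds that occur in the piece lie in the Borel set $\bigcup_n\{|a-\Lambda(p_n,r)|\le L\rho_n\}$. For each $r$ this set has $k$-dimensional volume at most $(2L)^k\eta$. Intersecting over a sequence $\eta\to0$ gives a Borel set that meets every translate of $V$ in a Lebesgue null set. By Fubini's theorem some translate of it along $V$ has Gaussian measure zero. Hence so does the set itself. \eop

One case will be used twice. Suppose that $E$ is given by $J_ph=y(p)$, where $J_p:\B\to\R^k$ is bounded, linear and onto, and $J_p$ and $y(p)$ are locally Lipschitz in $p$. Then $E$ pins $k$ directions. To see this, choose $\phi_j\in H_0$ so that the $J_p\phi_j$ form a basis, and subtract the equations at two nearby points.

\stmt{Lemma 3}{Let $K$ be as in the Proposition. For almost every $h$, all tuples in $K$ and all real $c_i$, the functions $g_i-h-c_i$ have only isolated singular points in $\Omega$, and no two of them vanish on a common regular arc in $D$.}

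{\em Proof.} If a singular point of $g_i-h-c_i$ is not isolated, the singular set contains a complex curve, and hence infinitely many nonreal points. For any $n$ we can choose singular points $z_1,\dots,z_n$ such that they and their conjugates are $2n$ distinct points. The value and gradient of $h$ equal those of $g_i-c_i$ at each $z_l$. These are $6n$ real linear conditions, which are independent by polynomial interpolation. The parameter $(g_i,c_i,z_1,\dots,z_n)$ ranges over a set of dimension at most $\dim K+1+4n$. For large $n$, Lemma 2 applies.

On a common zero arc of two of the functions, $G=g_i-g_j-c_i+c_j$ vanishes. Since distinct frames do not differ by a constant, $G\not\equiv0$. After shortening the arc and possibly exchanging the axes, it is a graph over a compact $x$ interval. Only finitely many $x$ in this interval have $G(x,\cdot)\equiv0$. Choose $n$ other rational values $x_l$, with points $(x_l,y_l)$ on the arc. There are countably many choices of the $x_l$, so fix one. By Lemma 1 the parameter $(g_i,g_j,c_i,c_j,y_1,\dots,y_n)$ ranges over a set of dimension at most $\dim K+2$. The $n$ conditions $h(x_l,y_l)=g_i(x_l,y_l)-c_i$ are independent, and Lemma 2 again applies for large $n$. \eop

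{\em Singular Contours.---}
Near a singular point, a perturbation of size $\delta$ can change the hot area by much more than $\delta$. We show that this does not happen if the type of the singularity is preserved. The notion of type comes from Zariski's discriminant criterion \cite{Zariski}. Comparing Puiseux roots along such families is a standard device of equisingularity theory \cite{Parusinski}.

Let $z\in D$ be a singular point of $F\in\B$ that is isolated in $\Omega$. Move the origin to $z$. Rotate the axes by a rational angle so that $F(0,y)$ has a zero of finite order $n\ge2$ at $y=0$. For small complex $x$, the function $F(x,\cdot)$ has $n$ small roots $y_j$. Their discriminant $\Delta(x)=\prod_{i<j}(y_i-y_j)^2$ is holomorphic. It is not identically zero, since a repeated factor of $F$ would give a curve of singular points. Let $q\ge1$ be its order at $0$. We call the angle together with $(n,q)$ a {\em type} of $z$. There are countably many types.

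\stmt{Lemma 4}{For each complex neighborhood $U\subset\Omega$ of $z$ there are a real neighborhood $Q$ of $z$ and a constant $C$ with the following property. Let $\tilde F$ be close enough to $F$, with a singular point $\tilde z\in D$ of the same type close enough to $z$. Then $F$ and $\tilde F$ have the same sign on $Q$, outside a set of area at most $C\|\tilde F-F\|_U$.}

{\em Proof.} Put $\delta=\|\tilde F-F\|_U$ and $\tilde z=(\tilde x,\tilde y)$. Choose $\sigma$ and then $\rho$ so small that $U$ contains $\{|x|\le3\rho,\,|y|\le2\sigma\}$ and the following hold for $|x|\le2\rho$: $F(x,\cdot)$ has exactly $n$ roots in $|y|<\sigma$ and none on $|y|=\sigma$, and $\Delta(x)\ne0$ for $x\ne0$.

By Rouch\'e's theorem, $\tilde F(x,\cdot)$ also has $n$ roots in $|y|<\sigma$. Their power sums are contour integrals over $|y|=\sigma$, so their discriminant satisfies $\tilde\Delta=\Delta+O(\delta)$. Hence $\tilde\Delta$ has exactly $q$ zeros in $|x|<2\rho$. Because the types agree, all $n$ roots of $\tilde F(\tilde x,\cdot)$ equal $\tilde y$, and all $q$ zeros of $\tilde\Delta$ lie at $\tilde x$. The argument principle gives
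$$q\tilde x=-\frac1{2\pi i}\oint_{|x|=2\rho}\log\frac{\tilde\Delta}{\Delta}\,dx=O(\delta).$$

Put $G(x,y)=\tilde F(x+\tilde x,y)$. Then $G=F+O(\delta)$ for $|x|\le\rho$, $|y|\le\sigma$, and both functions have simple roots when $0<|x|\le\rho$. The substitution $x=\zeta^{n!}$ makes these roots single-valued holomorphic functions $y_j(\zeta)$ and $\tilde y_j(\zeta)$. They are bounded, so they extend across $\zeta=0$. On the boundary circle the roots of $F$ are simple, so each has exactly one root of $G$ within $C_1\delta$. By continuity this pairing is the same all around the circle. After relabeling, the maximum principle gives $|\tilde y_j-y_j|\le C_1\delta$ on the whole disk.

Now fix a real $x$ with $|x|\le\rho$. On $[-\sigma,\sigma]$, $F$ and $G$ equal the real polynomials $\prod(y-y_j)$ and $\prod(y-\tilde y_j)$ times nonvanishing factors. These factors have the same sign, as one sees at $y=\sigma$. If $y$ is farther than $2nC_1\delta$ from every $y_j$, the ratio of the polynomials is within $e^{1/2}-1<1$ of $1$, and so is positive. Thus $F$ and $G$ agree in sign outside a set of $y$ of length $O(\delta)$.

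It follows that on $Q=\{|x|<\rho/2,\,|y|<\sigma\}$, $\tilde F(x,y)$ has the sign of $F(x-\tilde x,y)$ outside a set of area $O(\delta)$. The latter is the sign of $F(x,y)$, except within $|\tilde x|$ of the real zero set of $F$. That set consists locally of finitely many points and arcs of finite length, so this exception also has area $O(\delta)$. \eop

{\em Proof of the Proposition.} Let $E$ be the set of $(p,h)$ such that $p=(g_1,\dots,g_k)\in K$, the conclusion of Lemma 3 holds for $h$, and all $f_i=g_i-h$ are critical. Put $F_i=f_i-m(f_i)$, and let $\Gamma_i$ be its zero set in $D$.

Each $F_i$ has finitely many singular points in $D$. For each of them record a type, and a closed disk with rational center and radius that contains this point and none of the others. The records split $E$ into countably many classes. By Lemma 2 it suffices to show that each class pins $k$ directions.

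Fix $(p,h)$, and let $(\tilde p,\tilde h)$ tend to it within its class. By compactness, the singular point of $\tilde F_i$ in each recorded disk tends to that of $F_i$. So Lemma 4 applies at every singular point of $F_i$. Put
$$w_i=\tilde f_i-f_i,\qquad W_i=\tilde F_i-F_i .$$
These differ by a constant, and $\|W_i\|\le2\|w_i\|$.

{\em Step 1: a separate piece of each contour.} The set $\Gamma_i$ separates the open disk, which a finite set cannot do. It therefore contains a regular analytic arc. By Lemma 3 and analyticity, each other $\Gamma_j$ meets a compact subarc in finitely many points. So we can choose a regular point $\xi_i\in\Gamma_i$, interior to $D$, that lies on no other $\Gamma_j$.

Take disjoint open disks $B_i$ centered at the $\xi_i$. Make them so small that $\overline{B_i}$ avoids $\partial D$, the other contours and the zeros of $\nabla F_i$, and that $\Gamma_i$ crosses $\partial B_i$ transversally. Define
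$$\ell_i(w)=\int_{\Gamma_i\cap B_i}\frac{w}{|\nabla F_i|}\,ds .$$
Let $P_i(z)=(z-\xi_i)\cdot(z-\xi_i)$, with no complex conjugation. No $\xi_i$ is a singular point of any $F_j$. Hence the singular points in $D$ have a compact complex neighborhood $U\subset\Omega$ on which all $\mathrm{Re}\,P_i$ are positive. The same is then true on the compact set
$$M=U\cup\Big(D\setminus\bigcup_iB_i\Big).$$

{\em Step 2: the area balance.} The hot regions of $F_i$ and $\tilde F_i$ have equal area. Inside $B_i$ the hot area changes by $\ell_i(W_i)+o(\|W_i\|)$, by the implicit function theorem. Inside the other disks it does not change. Near the singular points it changes by $O(\|W_i\|_M)$, by Lemma 4. On the remaining compact part of $D$, the sign can change only where $|F_i|\le\|W_i\|_M$. This set has area $O(\|W_i\|_M)$, because $F_i$ has no singular point there. Therefore
\begin{equation}
|\ell_i(W_i)|\le C\|W_i\|_M+o(\|W_i\|).
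\label{area}
\end{equation}

{\em Step 3: the shift of the median.} Let $z$ be a point that makes $\tilde f_i$ critical. It lies outside the disks $B_j$ when $W_i$ is small, so $z\in M$. If it is a singular point, then $F_i(z)=-W_i(z)$ and $\nabla F_i(z)=-\nabla W_i(z)$. The \L ojasiewicz inequality \cite{BM} states that $|F_i|\le C|\nabla F_i|^{1+\gamma}$, for some $\gamma>0$, wherever $|F_i|$ is small on $D$. With the Cauchy estimate for $\nabla W_i$, this gives $W_i(z)=o(\|W_i\|)$. If $z$ is a boundary tangency, the same argument applies to the restrictions to $\partial D$.

Evaluating the constant $w_i-W_i$ at $z$ now bounds it by $\|w_i\|_M+o(\|w_i\|)$. Hence Eq.~(\ref{area}) gives
\begin{equation}
|\ell_i(w_i)|\le C_0\|w_i\|_M+o(\|w_i\|).
\label{key}
\end{equation}

{\em Step 4: the pinned directions.} As $\lambda\to0$, the entire function $\exp(-P_j/\lambda^2)$ is exponentially small on $M$ and on $B_i$ for $i\ne j$, while its image under $\ell_j$ is of order $\lambda$. Normalizing it and approximating from $H_0$, we obtain $\phi_j\in H_0$ with
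$$|\ell_i(\phi_j)-\delta_{ij}|\le\eta,\qquad\|\phi_j\|_M\le\eta,$$
where $\eta=1/[2k(1+C_0)]$. Write $\tilde h=h+\sum a_j\phi_j+r$ and $e=\dist(p,\tilde p)+\|r\|$. Then $w_i=-\sum a_j\phi_j+O(e)$ in $\B$. Taking the maximum over $i$ in Eq.~(\ref{key}) yields
$$|a|\le\tfrac12|a|+O(e)+o(|a|+e),$$
which implies Eq.~(\ref{pin}). \eop

The median plays an essential part in this proof. Two topological events may occur at the same place, where a local change of background would affect both. The area balance ties each event to the whole of its own contour, and different contours can be perturbed separately.

{\em Parameter Distinction.---}
From now on $g_u(t)=I(\Phi_tu)$, where $\Phi$ is a continuous semiflow on $\A$ and $I$ is continuous. We fix a background for which Theorem 1 holds. By the {\em Betti series} we mean the values of $b_u$ at positive rational times.

Call an ergodic invariant probability measure $\mu$ {\em active} if (i) $b$ is not almost surely constant, and (ii) almost every movie shows each frame only finitely often. Condition (i) expresses the fluctuations observed in Ref.~\cite{KGMS}. When a frame determines the state, condition (ii) excludes only steady and periodic flows.

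\stmt{Theorem 2}{If $\mu$ is active, the movie is $\mu$-almost surely a Borel function of the Betti series. Any other invariant measure on $\A$ gives the Betti series the same law as $\mu$ if and only if it gives the movie the same law.}

{\em Proof.} Choose two values of $b$ that have positive probability. For each, consider the set of states that take this value at arbitrarily large rational times. It has positive measure by recurrence, and it is invariant under rational time shifts. Time shifts act continuously on $L^1(\mu)$, so by ergodicity it has full measure.

Between rational times with different values there is a time near which the Betti series is not locally constant. Every state with the same series jumps at that time. Almost every $u$ has infinitely many such times, and by (ii) they involve infinitely many distinct frames. By Theorem 1, every $v\in\A$ with the same series as $u$ has the same movie.

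By Lusin's theorem, almost all these $u$ lie in countably many compact sets of such states on which the series depends continuously on $u$. On the image of each compact set, the movie is a continuous function of the series. We obtain a Borel map $\Theta$ on a Borel set $Z$ of series of full measure, with $g_v=\Theta(b_v)$ for every $v\in\A$ whose series lies in $Z$. Equal laws of the series thus give equal laws of the movie. The converse holds because $b$ is computed from the movie. \eop

Suppose, then, that the image statistics at two Rayleigh numbers differ in any way, and that one of the two ergodic states is active. Some finite pattern of values $b(t+q_1),\dots,b(t+q_l)$ then has different probabilities in the two states. By the ergodic theorem the difference appears in one long record of each.

{\em Entropy.---}
Let $b$ take finitely many values, as does a capped Betti number or a parity. Let $S_n(\tau)$ be the joint Shannon entropy of $n$ consecutive samples at spacing $\tau$. The entropy of Ref.~\cite{KGMS} corresponds to $n=1$ and does not depend on the order of the frames. The dynamical quantity is the rate
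$$s(\tau)=\lim_{n\to\infty}\frac{S_n(\tau)}{n\tau}.$$
Let $s_{KS}$ be the Kolmogorov-Sinai entropy of the unit time shift on movies. It equals that of the flow whenever the movie determines the state.

\stmt{Theorem 3}{If $\mu$ is active, then $s(\tau)\le s_{KS}$ for all $\tau$, and $s(\tau)\to s_{KS}$ as $\tau\to0$.}

{\em Proof.} The shift by $\tau$ has entropy $\tau s_{KS}$ \cite{Abramov}, and the sampled series is a factor of it. This gives the upper bound.

For positive rationals $q_1,\dots,q_l$ put $Y_j=(b(j+q_1),\dots,b(j+q_l))$. As the $q_i$ exhaust the positive rationals, the partitions defined by $Y_0$ increase and, by Theorem 2, generate the $\sigma$-algebra of the movie. The entropy rate $s_Y$ of the sequence $Y_j$ therefore tends to $s_{KS}$ \cite{Walters}.

Let $\omega(\tau)$ be the supremum of the conditional entropy of $b(t)$ given $b(t')$, over $|t-t'|\le\tau$. Continuity in $L^1(\mu)$ and Fano's inequality give $\omega(\tau)\to0$. Condition each entry of $Y_0,\dots,Y_{n-1}$ on the nearest sample. Their joint entropy is then at most $S_{n'}(\tau)+nl\,\omega(\tau)$, where $n'=n/\tau+O(1)$ as $n\to\infty$. Hence $s_Y\le s(\tau)+l\,\omega(\tau)$. Let $\tau\to0$, and then $l\to\infty$. \eop

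One bit per frame thus captures all of the entropy production of the images in the limit of fast sampling.

{\em Deterministic Evolution.---}
By Theorem 1, a record that contains more than $4d$ jumps at distinct frames fixes the whole future of the Betti numbers. The stochastic interpretation in Ref.~\cite{KGMS} rested partly on a sharply peaked autocorrelation. A cusp, however, is forced by integer values, as is familiar for clipped signals \cite{Rice}.

To see this, let $b$ be bounded and $\mu$ active. The function $\psi(t)=\langle|b(t)-b(0)|\rangle$ is continuous and subadditive. So as $t\to0$, $\psi(t)/t$ tends to $\nu=\sup_t\psi(t)/t$, and $\nu>0$ by ergodicity and (i). Since $j^2\ge|j|$ for integers, the autocovariance $R$ satisfies
$$\liminf_{t\to0^+}\frac{R(0)-R(t)}{t}\ge\frac\nu2>0 .$$
A cusp is therefore no evidence against determinism.

Approximate reconstruction does not need exact jump times. By Theorem 2 and martingale convergence, the frame at a given time is approximated in probability by functions of finitely many values $b(q_i)$. Each of these equals the nearest sample with probability tending to one as $\tau\to0$. Finitely many sampled integers thus recover the gray-scale frame to any accuracy, with probability as close to one as desired.

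This conclusion tolerates weak noise. For given $\mu$ and almost every $h$, almost every image is noncritical, by the Proposition with $k=1$ and Fubini's theorem. Image noise that is small enough in $\B$ then leaves those samples unchanged with high probability.

{\em Symmetry Breaking.---}
The Boussinesq symmetry acts on frames by $g\mapsto-g$. Differences of mean Betti numbers \cite{KGMS,Krishan07,KurtulduJFM} give a sufficient test for its violation. Theorem 2 gives a test that is also necessary.

Apply it to two copies of $\A$, with movies $g_u$ and $-g_u$, and note that the hot region of $-g-h$ is the cold region of $g+h$. For almost every digitally applied $h$, and every $\mu$ that is active for $\beta_0^{hot}$, we obtain the following. {\em The law of the movie is up-down symmetric if and only if the series $\beta_0^{hot}[g_u(t)-h]$ and $\beta_0^{cold}[g_u(t)+h]$ have the same law.} Replacing $-g_u$ by the mirror image of $g_u$ gives a complete test for chirality, to which Betti numbers without a background are blind.

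{\em Boundary Effects.---}
In a noncritical image, $\beta_0^{hot}-\beta_1^{cold}$ counts the hot components that touch the edge of the field of view \cite{KGMS}. This is an admissible choice of $b$. At any one instant it says little about the bulk. For measures that are active for this count, its history nevertheless determines the bulk pattern and all four Betti numbers, and after a large enough cap its entropy rate tends to $s_{KS}$.

To summarize, on a finite-dimensional attractor with a generic static background, the history of one Betti number at the median threshold determines the gray-scale movie, provided that it jumps at enough distinct frames. It then determines the statistics, symmetries and entropy of that movie. These are uniqueness and convergence results. They give no rate, so they do not say whether the sampling of existing experiments is fast enough. We have also not proved that SDC is described by an active measure on a compact invariant set, nor that its movie determines the three-dimensional flow. The most useful next step would be a quantitative form of Theorem 1 that relates timing errors to image errors.

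\end{document}
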